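\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\maj}{maj}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{question}[prop]{Question}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{\textbf{Example}}
\numberwithin{equation}{section}

\title{The tight monomial problem for $\mathfrak{sl}_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the complexity of deciding whether a monomial in divided powers belongs to Lusztig's canonical basis, i.e.\ whether it is tight. We prove that this problem is $\coNP$-complete for $U_q^-(\mathfrak{sl}_N)$, with $N$ part of the input and the exponents written in binary. It remains so for monomials which satisfy Lusztig's linear inequalities and are semi-tight.

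For arbitrary simply-laced Kac--Moody algebras, we show that the problem is $\coNP$-complete even if all exponents equal one and each generator occurs at most three times. With at most two occurrences and exponents one it can be solved in polynomial time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study the problem of deciding whether a monomial
\[
F=F_{i_1}^{(a_1)}F_{i_2}^{(a_2)}\cdots F_{i_r}^{(a_r)}
\]
in the negative half of a quantum group belongs to the canonical basis. Following Lusztig~\cite{lu1}, who began the search for such monomials in 1993, we call $F$ \textit{tight} if it does. We call $F$ \textit{semi-tight} if it is a combination of canonical basis elements with coefficients that do not depend on $q$.

These are our main results.
\begin{enumerate}
\item The quadratic form which governs tightness has a simple expression in terms of weighted arc diagrams (Theorem~\ref{thm:arcs}).
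\item For $\mathfrak{sl}_N$, with $N$ part of the input and the exponents written in binary, deciding tightness is $\coNP$-complete. This stays true for semi-tight monomials which satisfy Lusztig's inequalities (Theorem~\ref{thm:main}).
\item Consequently, it is $\coNP$-complete to decide whether the projective module attached to a monomial over a type $A$ KLR algebra is indecomposable in characteristic zero (Corollary~\ref{cor:klr}).
\item For arbitrary simply-laced Dynkin graphs, deciding tightness and deciding semi-tightness are both $\coNP$-complete, even if all exponents are $1$ and each generator occurs at most three times (Theorem~\ref{thm:thin}).
\item If all exponents are $1$ and each generator occurs at most twice, tightness can be decided in polynomial time (Proposition~\ref{prop:twice}).
\end{enumerate}
Thus, unless $\NP=\coNP$, tightness in type $A$ cannot be characterized by certificates which can be checked in polynomial time.

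The second result is the hardest one. The difficulty is that we cannot choose the quadratic form: its quadratic part is dictated by the word $(i_1,\dots,i_r)$ and by a Dynkin diagram which is just a path. We use two devices. A small pattern in four consecutive generators forces a variable to take one of two prescribed values. Letters with very large exponents, which we call \textit{walls}, switch off all unwanted variables.

\medskip
We now describe what was known. Lusztig~\cite{lu1} studied tightness by means of a quadratic form. He singled out a cone of exponents, given by linear inequalities, and proved for reduced words in type $A_n$, $n\leq 3$, that all monomials in this cone are tight. Marsh~\cite{ma} extended this to $A_4$, and Hu, Ye and Yue~\cite{hyy} described the tight monomials in that type. Reineke~\cite{re} gave a necessary and sufficient criterion and showed that the inequalities do not suffice in higher rank. Deng and Du~\cite{dd} extended the criterion to all symmetrizable types. For recent sufficient conditions see R\"ohrich~\cite{roe}.

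Reineke's criterion, recalled in Corollary~\ref{cor:reineke}, is the closest earlier work and is our starting point. It asks one to test a set of integer matrices which is exponentially large in general. We know of no earlier complexity lower bound for the problem. Note the contrast with the Hecke algebra of the symmetric group, where the products of Kazhdan--Lusztig generators which are basis elements are described by pattern avoidance, as Billey and Warrington showed~\cite{bw}.

Three ideas from elsewhere enter the proofs. Balancing a cost for each region against a gain for each pair of neighboring regions is modeled on the level of Robert's red graphs for $\mathfrak{sl}_3$-webs~\cite{rob}. For a single generator, Theorem~\ref{thm:arcs} is a weighted relative of the inequalities of Diaconis and Graham~\cite{dg} between inversions and displacement. Encoding \textsc{Subset Sum} by squares and concave terms is a classical technique in quadratic programming, see Murty and Kabadi~\cite{mk}.

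\medskip
Our type $A$ result needs both unbounded rank and large exponents, and the fourth result needs graphs of indefinite type. So the following is left open.

\begin{question}
Can tightness for $\mathfrak{sl}_N$ be decided in polynomial time if $N$ is part of the input and the exponents are written in unary?
\end{question}

The sections are arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:basic} fixes notation and contains the results which we quote.
\item Section~\ref{sec:arcs} introduces arc diagrams and proves the first result.
\item Section~\ref{sec:typeA} treats type $A$.
\item Section~\ref{sec:thin} treats monomials with exponents one. It does not depend on Section~\ref{sec:typeA}.
\end{enumerate}

\section{Basic definitions and background}\label{sec:basic}

\subsection{The canonical basis}
Let $\Gamma$ be a finite simple graph. We call its vertices \textit{colors}. The simple roots satisfy $(\alpha_i,\alpha_i)=2$, $(\alpha_i,\alpha_j)=-1$ if $i$ and $j$ are adjacent, and $(\alpha_i,\alpha_j)=0$ otherwise. For $\mathfrak{sl}_N$ the graph is the path $1,2,\dots,N-1$.

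Let $U_q^-$ be the negative half of the associated quantum group, with generators $F_i$ and divided powers $F_i^{(a)}$. This is the algebra $\mathbf f$ of~\cite{lu2}, and our $q$ is the $v^{-1}$ of that book. Let $\bB$ be the canonical basis and $(\cdot,\cdot)$ Lusztig's symmetric bilinear form, whose values we expand as Laurent series in $q$. We need two facts, see Theorems 14.2.3 and 14.4.13 in~\cite{lu2}.

\begin{thm}\label{thm:lusztig}(\textbf{Lusztig})
\begin{enumerate}
\item Every $b\in\bB$ is bar-invariant, and $(b,b')\in\delta_{b,b'}+q\bZ[[q]]$ for all $b,b'\in\bB$.
\item Every monomial in divided powers is an $\bN[q,q^{-1}]$-linear combination of elements of $\bB$.
\end{enumerate}
\end{thm}

\subsection{Reineke's criterion}
Fix a monomial $F=F_{i_1}^{(a_1)}\cdots F_{i_r}^{(a_r)}$ with all $a_p\geq1$. We call $p\in\{1,\dots,r\}$ a \textit{letter} of color $i_p$ and exponent $a_p$, and we write
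\[
\langle k,p\rangle=(\alpha_{i_k},\alpha_{i_p}).
\]
Let $\mathcal M(F)$ be the set of $r\times r$ matrices $A$ over $\bN$ such that the $p$-th row and the $p$-th column both sum to $a_p$, and $A_{kl}=0$ unless $i_k=i_l$. Exactly one of these matrices is diagonal. Put
\begin{equation}\label{eq:deg}
\deg A=-\sum_{k<p,\ l>m}\langle k,p\rangle A_{kl}A_{pm}
-\sum_{k}\sum_{l<m}A_{kl}A_{km}-\sum_{l}\sum_{k<p}A_{kl}A_{pl}.
\end{equation}
The next two statements are known~\cite{lu1,re,dd}. We include the short proofs to fix the conventions.

\begin{prop}\label{prop:form}
We have
\[
(F,F)=\sum_{A\in\mathcal M(F)}q^{\deg A}\prod_{k,l}\prod_{s=1}^{A_{kl}}\frac1{1-q^{2s}}.
\]
\end{prop}
\begin{proof}
By Chapter 1 of~\cite{lu2}, multiplication is adjoint to a coproduct $\Delta$. This coproduct is an algebra map for the rule
\[
(x_1\otimes x_2)(y_1\otimes y_2)=q^{-(|x_2|,|y_1|)}x_1y_1\otimes x_2y_2,
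\]
where $|x|$ is the weight of $x$. Moreover,
\[
\Delta(F_i^{(a)})=\sum_{b+c=a}q^{-bc}F_i^{(b)}\otimes F_i^{(c)}
\quad\text{and}\quad
(F_i^{(a)},F_i^{(a)})=\prod_{s=1}^a(1-q^{2s})^{-1}.
\]
Apply the iterated coproduct to the first copy of $F$ and pair the result with $F_{i_1}^{(a_1)}\otimes\cdots\otimes F_{i_r}^{(a_r)}$. Let $A_{kl}$ be the part of the $k$-th exponent which is sent to the $l$-th tensor factor. Only matrices in $\mathcal M(F)$ contribute. The twisted multiplication gives the first sum in~\eqref{eq:deg}, splitting the letters gives the second, and the pairing in the $l$-th tensor factor gives the third together with the product.
\end{proof}

\begin{cor}\label{cor:reineke}(\textbf{Reineke})
The monomial $F$ is tight if and only if $\deg A>0$ for all non-diagonal $A\in\mathcal M(F)$. It is semi-tight if and only if $\deg A\geq0$ for all $A\in\mathcal M(F)$.
\end{cor}
\begin{proof}
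Write $F=\sum_b c_b b$. The $c_b$ lie in $\bN[q,q^{-1}]$ and are bar-invariant. Let $q^{-d}$ be the lowest power of $q$ in any of them, and let $\gamma_b$ be its coefficient in $c_b$. By Theorem~\ref{thm:lusztig}, the lowest term of $(F,F)$ is $q^{-2d}\sum_b\gamma_b^2$. So $F$ is semi-tight if and only if $(F,F)\in\bZ[[q]]$, and tight if and only if $(F,F)\in1+q\bZ[[q]]$. There is no cancellation in Proposition~\ref{prop:form}, and the diagonal matrix has degree $0$.
\end{proof}

\subsection{Decision problems}
The input of our problems consists of the graph $\Gamma$, the word $(i_1,\dots,i_r)$ and the exponents in binary. A matrix in $\mathcal M(F)$ has polynomial size and its degree can be computed in polynomial time. Hence Corollary~\ref{cor:reineke} gives the following.

\begin{lem}\label{lem:conp}
Deciding tightness and deciding semi-tightness are in $\coNP$.\qed
\end{lem}

We will use two $\NP$-complete problems, see problems SP13 and GT20 in~\cite{gj}.
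\begin{itemize}
\item \textsc{Subset Sum}: given positive integers $w_0,w_1,\dots,w_n$ in binary, is there a set $J\subseteq\{1,\dots,n\}$ with $\sum_{k\in J}w_k=w_0$?
\item \textsc{Cubic Independent Set}: given a $3$-regular graph $G$ and a positive integer $K$, at most the number of vertices, does the independence number satisfy $\alpha(G)\geq K$?
\end{itemize}

\section{Arc diagrams}\label{sec:arcs}

We keep the monomial $F$ fixed.

\begin{defn}\textbf{(Arcs and slack)}
An \textit{arc} is a pair $S=(k,l)$ of letters of the same color with $k<l$. It is a \textit{gap} if no letter between $k$ and $l$ has that color. Two arcs $(k,l)$ and $(p,m)$ \textit{cross} if $k<p<l<m$ or $p<k<m<l$. For such arcs $S$ and $T$, or any others, $\langle S,T\rangle$ denotes the pairing of the simple roots of their colors. The \textit{slack} of an arc is
\[
s(k,l)=-a_k-a_l-\sum_{k<p<l}\langle k,p\rangle a_p .
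\]
\end{defn}

So the slack of a gap is the total exponent of the letters of adjacent colors inside it, minus the exponents of its two ends. The slack of an arc is the sum of the slacks of the gaps into which it divides. \textit{Lusztig's inequalities} say that all gaps have non-negative slack.

\begin{defn}\textbf{(Arc diagrams)}
An \textit{arc diagram} $X$ assigns a weight $X_S\in\bN$ to each arc $S$. The \textit{load} $u_p$ of a letter $p$ is the total weight of the arcs which have $p$ as an endpoint. Define
\begin{equation}\label{eq:D}
D(X)=\sum_S s(S)X_S+\frac12\sum_p u_p^2+\sum_{\{S,T\}\text{ crossing}}\langle S,T\rangle X_SX_T .
\end{equation}
We call $X$ \textit{admissible} if, for every $p$, the arcs starting at $p$ have total weight at most $a_p$, and so do the arcs ending at $p$.
\end{defn}

A matrix $A\in\mathcal M(F)$ gives two admissible diagrams, $A^+_{(k,l)}=A_{kl}$ and $A^-_{(k,l)}=A_{lk}$.

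\begin{thm}\label{thm:arcs}
For all $A\in\mathcal M(F)$ we have $\deg A=D(A^+)+D(A^-)$.
\end{thm}
\begin{proof}
Call a pair $S=(k,l)$ of letters of the same color, in any order, a \textit{strand}. It is \textit{fixed} if $k=l$. Otherwise it moves to the right or to the left, and $s(S)$ denotes the slack of the underlying arc. For a moving strand, let $\varphi_S(p)$ be $1$ if $p$ lies strictly between $k$ and $l$, let it be $\frac12$ if $p\in\{k,l\}$, and let it be $0$ otherwise. For a fixed strand put $\varphi_S=0$ and $s(S)=0$. Then
\[
s(S)=-\sum_p\langle k,p\rangle\varphi_S(p)a_p .
\]
Replace each $a_p$ by the average of the $p$-th row sum and the $p$-th column sum of $A$. This gives
\[
L:=\sum_S s(S)A_S=-\frac12\sum_{S}\sum_{T=(p,m)}\langle S,T\rangle\big(\varphi_S(p)+\varphi_S(m)\big)A_SA_T .
\]
We now read off the coefficients of the quadratic form $\deg A-L$.

The coefficient of $A_S^2$ is $1$ if $S$ moves and $0$ if it is fixed. For distinct strands $S=(k,l)$ and $T=(p,m)$, the coefficient of $A_SA_T$ is $\langle S,T\rangle(\Phi-\iota)$, where
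\[
\Phi=\tfrac12\big(\varphi_S(p)+\varphi_S(m)+\varphi_T(k)+\varphi_T(l)\big),
\qquad
\iota=\begin{cases}1,&\text{if }(k-p)(l-m)<0,\\ \frac12,&\text{if }k=p\text{ or }l=m,\\ 0,&\text{else.}\end{cases}
\]
If $T$ is fixed, then $\Phi=\iota=\varphi_S(p)$. So suppose that both strands move. Then $\Phi$ is $0$, $\frac12$ or $1$, according to whether their intervals are disjoint, meet in one point, or overlap in a segment of positive length. If they move in opposite directions, $\iota$ takes the same value in each of the three cases. If they move in the same direction, we get the following table.
\[
\begin{array}{l|c|c|c}
\text{position of the two arcs}&\Phi&\iota&\Phi-\iota\\\hline
\text{disjoint}&0&0&0\\
\text{one ends where the other starts}&1/2&0&1/2\\
\text{same start or same end}&1&1/2&1/2\\
\text{strictly nested}&1&1&0\\
\text{crossing}&1&0&1
\end{array}
\]
Arcs with a common endpoint have the same color, so their coefficient is $2\cdot\frac12=1$. Together with the squares $A_S^2$, these terms add up to $\frac12\sum_pu_p^2$ for each of the two directions. The crossing pairs give the last sum in~\eqref{eq:D}, and $L$ gives the first.
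\end{proof}

\begin{cor}\label{cor:test}
\begin{enumerate}
\item If $D(X)>0$ for all non-zero admissible $X$, then $F$ is tight. If $D(X)\geq0$ for all admissible $X$, then $F$ is semi-tight.
\item Let $X\neq0$ satisfy $u_p\leq a_p$ for all $p$. If $D(X)\leq0$, then $F$ is not tight. If $D(X)<0$, then $F$ is not semi-tight.
\end{enumerate}
\end{cor}
\begin{proof}
The first part follows from Theorem~\ref{thm:arcs} and Corollary~\ref{cor:reineke}. For the second, take the symmetric matrix with $A^+=A^-=X$ and $A_{pp}=a_p-u_p$. It lies in $\mathcal M(F)$ and has degree $2D(X)$.
\end{proof}

\begin{ex}
The monomial $F_1^{(a)}F_2^{(b)}F_1^{(c)}$ has one arc. If its weight is $x$, then $D=x(b-a-c)+x^2$. We recover the familiar fact that the monomial is tight if and only if $b\geq a+c$.
\end{ex}

\section{Tight monomials in type $A$}\label{sec:typeA}

Throughout this section, fix an instance $w_0,\dots,w_n$ of \textsc{Subset Sum} with $n\geq1$. After rescaling, we may assume that all $w_k$ are multiples of $n+2$.

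\subsection{The monomial}
Put $w_{n+1}=1$, $\varepsilon_0=-1$ and $\varepsilon_1=\dots=\varepsilon_n=1$. For $0\leq k\leq n$ define
\[
g_k=6w_k+w_{k+1}-1\qquad\text{and}\qquad b_k=g_k+w_k-\varepsilon_k .
\]
Both numbers are at least $6w_k$. Let $B_k$ be the following block of twelve letters, where $w=w_k$, $g=g_k$ and $b=b_k$.
\[
\begin{array}{l|cccccccccccc}
\text{place}&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
\text{color}&3&2&4&3&4&1&\underline4&4&3&4&2&3\\
\text{exponent}&b-2w&b&2w&4w&2w&g&*&2w&4w&2w&6w&4w
\end{array}
\]
Underlined letters are called \textit{walls}. Their exponents will be chosen in a moment.

\begin{defn}\textbf{(The monomial $F(w)$)}\label{def:Fw}
Start with the word
\[
B_0\;\underline4\,\underline3\,\underline4\;B_1\;\underline4\,\underline3\,\underline4\;\cdots\;\underline4\,\underline3\,\underline4\;B_n .
\]
The following gaps are called \textit{open}: all gaps of color $1$ and, in each block, the gaps joining the places
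\[
(2,11),\qquad(1,4),\qquad(3,5),\qquad(9,12),\qquad(8,10).
\]
All other gaps, including those created below, are \textit{closed}.

For $t=4,5,\dots$ in turn, insert a wall of color $t+1$ directly after the left end of each closed gap of color $t$. Stop when there is no such gap.

Let $R$ be the number of letters in the resulting word, and let $Y$ be the sum of the exponents of the letters which are not walls. Give each wall of color $t$ the exponent $YR^t$. The resulting monomial is $F(w)$.
\end{defn}

There are $5n+2$ closed gaps of color $4$. So color $5$ has $5n+2$ letters, and each further color has one letter less than the previous one. Therefore $F(w)$ lies in $U_q^-(\mathfrak{sl}_{5n+7})$ and $R=O(n^2)$. The exponents have polynomially many digits, and $F(w)$ can be computed in polynomial time.

\begin{lem}\label{lem:slack}
In $B_k$ the gap $(2,11)$ has slack $w_k+\varepsilon_k$. All other open gaps have slack $0$. A closed gap of color $t$ has slack at least $(R-2)YR^t$. In particular, $F(w)$ satisfies Lusztig's inequalities.
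\end{lem}
\begin{proof}
No open gap contains a wall of an adjacent color. So the slacks in $B_k$ are
\begin{align*}
s(2,11)&=(4w+g+4w)-b-6w=w+\varepsilon_k,\\
s(1,4)&=(b+2w)-(b-2w)-4w=0,\\
s(9,12)&=(2w+6w)-4w-4w=0,\\
s(3,5)=s(8,10)&=4w-2w-2w=0.
\end{align*}
The gap of color $1$ from $B_k$ to $B_{k+1}$ contains two letters of color $2$. Its slack is
\[
6w_k+b_{k+1}-g_k-g_{k+1}=6w_k+w_{k+1}-1-g_k=0 .
\]
Every closed gap of color $t$ contains a wall of color $t+1$. For $t=2,3$ this is visible in the initial word, and for $t\geq4$ it holds by construction. The two ends of the gap have exponent at most $YR^t$, so its slack is at least $YR^{t+1}-2YR^t$.
\end{proof}

\subsection{Walls}
Call an arc \textit{short} if all the gaps into which it divides are open, and \textit{long} otherwise. The short arcs are the arcs of color $1$ and the five open gaps in each block. None of them has a wall as an endpoint. For an arc diagram $X$, let $X'$ be the diagram obtained by giving all long arcs weight $0$.

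\begin{lem}\label{lem:walls}
If $X$ is admissible, then
\[
D(X)\geq D(X')+\sum_{S\text{ long}}X_S .
\]
\end{lem}
\begin{proof}
Passing from $X'$ to $X$ does not decrease the loads, nor the contribution of the crossings between arcs of the same color. By Lemma~\ref{lem:slack}, a long arc $S$ of color $t$ adds at least $(R-2)YR^tX_S$ to the linear term.

The only new negative terms are $-X_SX_T$, for crossing arcs of adjacent colors of which at least one is long. Charge such a term to the arc of larger color if that arc is long, and to the other arc otherwise. A long arc $S$ of color $t$ is then charged only for arcs of color $t-1$ and for short arcs of color $t+1$.

By admissibility, the arcs of color $t-1$ have total weight at most $R\cdot YR^{t-1}$, and the short arcs have total weight at most $Y$. So $S$ is charged at most $2YR^tX_S$. Since $R\geq12$, its net contribution is at least $X_S$.
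\end{proof}

\subsection{The short arcs}
Now let $X$ be admissible and supported on short arcs. We use the following notation for the block $B_k$.
\begin{itemize}
\item $h_k$ is the load of the letter of color $1$.
\item $z_k$ is the weight of $(2,11)$.
\item $y_k$ and $y_k'$ are the weights of $(1,4)$ and $(9,12)$.
\item $t_k$ and $t_k'$ are the weights of $(3,5)$ and $(8,10)$.
\end{itemize}
Admissibility at place $11$ gives $z_k\leq6w_k$. Every arc of color $1$ with one end in $B_0$ has its other end in another block, so
\begin{equation}\label{eq:polygon}
h_0\leq h_1+\dots+h_n .
\end{equation}
Finally, put
\[
E=z_1+\dots+z_n-z_0,\qquad
\Sigma(z,y,t)=\big(t-\tfrac12y\big)^2+\tfrac34\big(y-\tfrac23z\big)^2,
\]
and let $c\geq0$ be the sum of $X_SX_T$ over all crossing pairs of arcs of color $1$.

\begin{lem}\label{lem:sos}
We have
\[
D(X)=E+2c+\sum_{k=0}^n\Big(\tfrac12(h_k-z_k)^2+\tfrac16z_k(6w_k-z_k)+\Sigma(z_k,y_k,t_k)+\Sigma(z_k,y_k',t_k')\Big).
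\]
\end{lem}
\begin{proof}
A short arc of color $t+1$ contains exactly one letter of color $t$. It therefore crosses precisely those arcs of color $t$ which have that letter as an endpoint. Short arcs of the same color cross only in color $1$. By~\eqref{eq:D} and Lemma~\ref{lem:slack}, $D(X)-2c$ is the sum over $k$ of
\begin{multline*}
(w_k+\varepsilon_k)z_k+\tfrac12h_k^2+z_k^2-h_kz_k\\
+\big(y_k^2+t_k^2-z_ky_k-y_kt_k\big)+\big(y_k'^2+t_k'^2-z_ky_k'-y_k't_k'\big).
\end{multline*}
Now use $y^2+t^2-zy-yt=\Sigma(z,y,t)-\frac13z^2$ twice. The terms $\varepsilon_kz_k$ add up to $E$.
\end{proof}

Note that every term in Lemma~\ref{lem:sos} is non-negative, except possibly $E$.

\begin{prop}\label{prop:subset}
The monomial $F(w)$ is semi-tight. It is tight if and only if the instance of \textsc{Subset Sum} has no solution.
\end{prop}
\begin{proof}
Let $X\neq0$ be admissible and supported on short arcs. We claim that $D(X)\geq0$, and that equality is only possible if the instance has a solution.

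Put $\delta_k=h_k-z_k$. By~\eqref{eq:polygon} we have $E\geq-\sum_k|\delta_k|$. Since $\frac12\delta^2-|\delta|\geq-\frac12$, Lemma~\ref{lem:sos} gives
\[
D(X)\geq-\frac{n+1}2+\sum_k\tfrac16z_k(6w_k-z_k).
\]
If $0<z_k<6w_k$ for some $k$, then the $k$-th summand is at least $w_k-\frac16>n+1$, and $D(X)>0$. So we may assume that $z_k\in\{0,6w_k\}$ for all $k$. Then $E$ is a multiple of $6(n+2)$, and there are three cases.
\begin{enumerate}
\item If $E>0$, then $D(X)>0$.
\item If $E<0$, then $\sum_k|\delta_k|\geq|E|>2(n+1)$. By the Cauchy--Schwarz inequality,
\[
D(X)\geq\frac{E^2}{2(n+1)}-|E|>0 .
\]
\item If $E=0$, then $D(X)\geq0$. Suppose that $D(X)=0$. If all $z_k$ were zero, the vanishing of the squares would force all $h_k,y_k,y_k',t_k,t_k'$ to be zero, hence $X=0$. So some $z_k$ is non-zero. As $E=0$, we get $z_0=6w_0$, and $J=\{k\geq1\mid z_k\neq0\}$ is a solution.
\end{enumerate}
This proves the claim. By Lemma~\ref{lem:walls} and Corollary~\ref{cor:test}, $F(w)$ is semi-tight, and it is tight if there is no solution.

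Conversely, let $J$ be a solution. For each $k\in J$, give weight $6w_k$ to the arc of color $1$ from $B_0$ to $B_k$. For each $k\in J\cup\{0\}$, put
\[
z_k=6w_k,\qquad y_k=y_k'=4w_k,\qquad t_k=t_k'=2w_k .
\]
Give all other arcs weight $0$. The arcs of color $1$ which we use have a common endpoint, so $c=0$. Also $h_k=z_k$ for all $k$, and $E=0$. Thus $D(X)=0$ by Lemma~\ref{lem:sos}. Since $g_k,b_k\geq6w_k$, no load exceeds the exponent of its letter. By Corollary~\ref{cor:test}, $F(w)$ is not tight.
\end{proof}

\subsection{The main theorem}
Lemma~\ref{lem:conp}, Lemma~\ref{lem:slack} and Proposition~\ref{prop:subset} together prove the following.

\begin{thm}\label{thm:main}
Given $N$ and a monomial in $U_q^-(\mathfrak{sl}_N)$ with exponents in binary, it is $\coNP$-complete to decide whether the monomial belongs to the canonical basis. The problem remains $\coNP$-hard under the promise that the monomial is semi-tight and satisfies Lusztig's inequalities.\qed
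\end{thm}

Khovanov and Lauda~\cite{kl} attach to each monomial $F$ a graded projective module $P_F$ over the KLR algebra. They identify the Grothendieck group with the integral form of $U_q^-$, in such a way that $[P_F]=F$. In characteristic zero, the classes of the indecomposable projectives are the canonical basis elements up to powers of $q$, by Varagnolo and Vasserot~\cite{vv} and Rouquier~\cite{rou}. Since $F$ is bar-invariant, $P_F$ is indecomposable if and only if $F$ is tight.

\begin{cor}\label{cor:klr}
For KLR algebras of type $A$ over a field of characteristic zero, it is $\coNP$-complete to decide, given $F$ as in Theorem~\ref{thm:main}, whether $P_F$ is indecomposable.\qed
\end{cor}

\section{Monomials with exponents one}\label{sec:thin}

In this section all exponents are $1$ and $\Gamma$ is arbitrary. In an admissible diagram, each letter is the start of at most one arc and the end of at most one arc, and all weights are $0$ or $1$.

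\subsection{Two occurrences}
Suppose that every color occurs at most twice. Let $\mathcal X$ be the graph whose vertices are the arcs, and in which two arcs are joined if they cross and have adjacent colors.

\begin{prop}\label{prop:twice}
The monomial is tight if and only if it satisfies Lusztig's inequalities and no connected component of $\mathcal X$ is a cycle consisting of arcs of slack $0$. In particular, tightness can be decided in polynomial time.
\end{prop}
\begin{proof}
An admissible diagram is just a set $X$ of arcs, and all its loads are at most $1$. Let $d_X(S)$ be the number of neighbors of $S$ in $X$. Each neighbor of $S$ in $\mathcal X$ has a letter inside $S$, so $S$ has at most $s(S)+2$ neighbors. By~\eqref{eq:D},
\[
D(X)=\sum_{S\in X}\Big(\tfrac12s(S)+\tfrac12\big(s(S)+2-d_X(S)\big)\Big).
\]
A single arc of negative slack has $D\leq0$. If all slacks are non-negative, then $D(X)\geq0$, with equality exactly when $s(S)=0$ and $d_X(S)=2$ for all $S\in X$. This says that $X$ is a union of components of the stated kind. Apply Corollary~\ref{cor:test}.
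\end{proof}

\subsection{Three occurrences}
Let $(G,K)$ be an instance of \textsc{Cubic Independent Set}. Let $1,\dots,n$ be the vertices of $G$ and $1,\dots,m$ its edges. Write $e^-<e^+$ for the ends of the edge $e$, and number the edges so that $e^-$ is a non-decreasing function of $e$.

\begin{defn}\textbf{(The monomial $F(G,K)$)}
The colors are
\[
x_v,\qquad y_e,\qquad z_e,\qquad p_{k,e},\qquad h_{k,f},
\]
for $1\leq v\leq n$, $1\leq e\leq m$, $1\leq k\leq K$ and $0\leq f\leq m+1$. The edges of $\Gamma$ join
\begin{itemize}
\item $y_e$ to $x_{e^-}$, $x_{e^+}$ and $z_e$,
\item $h_{k,e}$ to $z_e$ and $p_{k,e}$, for $1\leq e\leq m$,
\item $h_{k,f}$ to $h_{k,f+1}$, for $0\leq f\leq m$.
\end{itemize}
Define the words
\[
H_f=h_{1,f}\cdots h_{K,f},\qquad P_e=p_{1,e}\cdots p_{K,e},\qquad
C_e=P_e\,H_e\,z_e\,H_{e+1}\,H_e\,y_e\,z_e .
\]
For a vertex $v$ with incident edges $e_1,e_2,e_3$, put
\[
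V_v=x_v\,y_{e_1}y_{e_2}y_{e_3}\,x_v\prod_{e:\,e^-=v}C_e ,
\]
the product being taken in increasing order of $e$. Then $F(G,K)$ is the monomial of the word $H_1H_0V_1\cdots V_n$.
\end{defn}

The colors $x_v$ and $z_e$ occur twice. The colors $y_e$ and $h_{k,e}$, for $1\leq e\leq m$, occur three times. The remaining colors occur once. Here are the relative positions of adjacent colors which both repeat, where $h=h_{k,e}$ and $h'=h_{k,e+1}$.
\begin{equation}\label{eq:patterns}
x_{e^-}\,y_e\,x_{e^-}\,y_e\,y_e,\qquad
y_e\,y_e\,x_{e^+}\,y_e\,x_{e^+},\qquad
y_e\,z_e\,y_e\,z_e\,y_e,\qquad
h\,h\,z_e\,h\,z_e,\qquad
h\,h\,h'\,h\,h'\,h' .
\end{equation}
The first gap of $h_{k,e}$ contains one letter of each of the colors $p_{k,e}$ and $h_{k,e-1}$. The second contains one of each of $z_e$ and $h_{k,e+1}$. Hence the gap of $x_v$ has slack $1$, the gap of $z_e$ has slack $K-1$, and all other gaps have slack $0$.

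\begin{prop}\label{prop:indep}
The monomial $F(G,K)$ is tight if and only if $\alpha(G)<K$. It is semi-tight if and only if $\alpha(G)\leq K$.
\end{prop}
\begin{proof}
Let $X\neq0$ be admissible. Let $\xi_v$ and $\zeta_e$ be the weights of the arcs of colors $x_v$ and $z_e$. Let $\lambda_e,\mu_e,\rho_e$ be the loads of the three letters of color $y_e$, from left to right. Define $\lambda_{k,e},\mu_{k,e},\rho_{k,e}$ in the same way for $h_{k,e}$. The possible triples $(\lambda,\mu,\rho)$ are
\begin{equation}\label{eq:triples}
(0,0,0),\qquad(1,1,0),\qquad(0,1,1),\qquad(1,0,1),\qquad(1,2,1).
\end{equation}
From~\eqref{eq:D} and~\eqref{eq:patterns} we get
\[
D(X)=2\sum_v\xi_v+\sum_eT_e+\sum_kM_k ,
\]
where
\begin{align*}
T_e&=\lambda_e(1-\xi_{e^-})+\rho_e(1-\xi_{e^+})+\zeta_e\sum_k(1-\rho_{k,e})+\theta_e,\\
\theta_e&=\tfrac12\mu_e^2-\zeta_e\mu_e-\tfrac12(\lambda_e+\rho_e),\\
M_k&=\sum_{e=1}^m\tfrac12\big(\lambda_{k,e}+\mu_{k,e}^2+\rho_{k,e}\big)-\sum_{e=1}^{m-1}\rho_{k,e}\lambda_{k,e+1}.
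\end{align*}

For each triple in~\eqref{eq:triples} we have $\frac12(\lambda+\mu^2+\rho)\geq\lambda+\rho-\lambda\rho$. Thus $M_k\geq N_k$, where $N_k$ is the number of maximal runs of ones in the sequence $\lambda_{k,1},\rho_{k,1},\dots,\lambda_{k,m},\rho_{k,m}$.

For the five triples, $\theta_e$ equals $0$, $-\zeta_e$, $-\zeta_e$, $-1$ and $1-2\zeta_e$. So $\theta_e\geq-\maj(\lambda_e,\rho_e,\zeta_e)$, where $\maj$ is $1$ if at least two of its arguments are $1$, and $0$ otherwise. The other three terms of $T_e$ are non-negative integers, and $T_e$ can only be negative if they all vanish. Therefore
\begin{equation}\label{eq:maj}
T_e\geq-\maj\Big(\xi_{e^-},\ \xi_{e^+},\ \prod_k\rho_{k,e}\Big).
\end{equation}
Let $U=\{v\mid\xi_v=1\}$ and let $e(U)$ be the number of edges of $G$ inside $U$. We distinguish two cases.

\begin{enumerate}
\item Suppose that $N_k=0$ for some $k$. Then the product in~\eqref{eq:maj} is zero for all $e$. As $G$ is cubic,
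\[
D(X)\geq2|U|-e(U)+\sum_kN_k\geq\tfrac12|U|+\sum_kN_k .
\]
This is positive unless $U=\emptyset$ and all $N_k$ vanish. In that case only arcs of the colors $y_e$ and $z_e$ are used. Then $T_e\geq\lambda_e+\rho_e+\zeta_e-\maj(\lambda_e,\rho_e,\zeta_e)$, which is non-negative for all $e$ and positive for some $e$. So $D(X)>0$.
\item Suppose that $N_k\geq1$ for all $k$. By~\eqref{eq:maj}, $T_e$ is at least $-1$, and it is non-negative if $e$ does not meet $U$. Exactly $3|U|-e(U)$ edges meet $U$. Hence
\[
D(X)\geq K-\big(|U|-e(U)\big)\geq K-\alpha(G),
\]
because deleting one end of each edge inside $U$ leaves an independent set.
\end{enumerate}

It remains to attain the last bound. Let $U$ be a maximum independent set. Use the arcs of colors $x_v$, for $v\in U$, and all arcs of colors $z_e$. For each $h_{k,e}$ with $1\leq e\leq m$, use the arc from its first to its third letter. For $y_e$, use the first gap if $e^-\in U$ and the second gap if $e^+\in U$. All loads are at most $1$. We have $M_k=1$ for all $k$, $T_e=-1$ if $e$ meets $U$, and $T_e=0$ otherwise. So $D=K-\alpha(G)$, and Corollary~\ref{cor:test} finishes the proof.
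\end{proof}

The word of $F(G,K)$ has length $O(Kn)$. With Lemma~\ref{lem:conp}, we obtain our last result.

\begin{thm}\label{thm:thin}
For simply-laced Dynkin graphs given as part of the input, deciding tightness and deciding semi-tightness are $\coNP$-complete. Both remain so for monomials which satisfy Lusztig's inequalities, have all exponents equal to $1$, and contain each generator at most three times.\qed
\end{thm}

\end{document}
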